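\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Wg}{W_{\mathrm g}}
\newcommand{\Wb}{W_{\mathrm b}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Hessian estimate for $\Omega$-Yang-Mills connections]{A sharp Hessian estimate and the energy identity for $\Omega$-Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
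\subjclass[2020]{Primary: 53C07, 58E15}
\keywords{Yang-Mills connections, Uhlenbeck compactness, energy identity, Kato inequality}

\begin{abstract}
We strengthen the compactness theorem of Chen and Wentworth for $\Omega$-Yang-Mills connections in dimension $n\geq4$, where $\Omega$ is an arbitrary smooth $(n-4)$-form. The main result is a scale invariant estimate for all derivatives of the curvature, valid for a range of exponents that extends below $1$. It bounds the $L^1$ norm of the Hessian of the curvature linearly in the energy, with a constant independent of the bundle and of its rank. Linear growth is optimal, and already for Yang-Mills connections this improves the estimate of Naber and Valtorta. As an application, the density of the limiting energy measure is shown to be a finite sum of energies of Yang-Mills connections on $S^4$, outside a set of dimension at most $n-5$. We also prove that, for Hermitian bundles of rank two over a closed manifold, the limiting bundle is isometric to the original one on the whole complement of the bubbling set.
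\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$\Omega$-Yang-Mills equations}
Fix an oriented Riemannian manifold $(M,g)$ of dimension $n\geq4$, a smooth $(n-4)$-form $\Omega$, and a real or complex vector bundle $E\to M$ with a fibre metric. Following Chen and Wentworth \cite{CW}, we call a metric connection $A$ on $E$ an \emph{$\Omega$-Yang-Mills} ($\Omega$-YM) connection if $d_A^*(F_A+*(F_A\wedge\Omega))=0$. By the Bianchi identity, this equation takes the form
\begin{equation}\label{eq:main}
d_A^*F_A=T(F_A),
\end{equation}
where $T:\Lambda^2T^*M\to T^*M$ is the bundle map $\pm*(\,\cdot\wedge d\Omega)$. For closed $\Omega$ it is the Yang-Mills equation. In general its solutions include the $\Omega$-anti-self-dual instantons, which need not be Yang-Mills.

The starting point is the following theorem. It extends to non-closed $\Omega$ the work of Uhlenbeck, Nakajima \cite{Nak} and Tian \cite{Tian}. We write $\omega_k$ for the volume of the unit ball of $\R^k$.

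\begin{thm}[{\cite[Sections 1--3]{CW}}]\label{thm:CW}
Let $A_i$ be smooth $\Omega$-YM connections on $E$ with $\|F_{A_i}\|_{L^2}$ bounded. Along a subsequence, $|F_{A_i}|^2dV$ converges to a Radon measure $\mu_\infty$ whose density
\[
\Theta(x)=\lim_{r\to0}\frac{\mu_\infty(B_r(x))}{\omega_{n-4}r^{n-4}}
\]
exists everywhere. The bubbling set $\Sigma=\{\Theta>0\}$ is closed and $(n-4)$-rectifiable, and $\Theta$ has a uniform positive lower bound on it. There is a smooth $\Omega$-YM connection $A_\infty$ on a bundle $E_\infty\to M\setminus\Sigma$ such that, over each compact subset of $M\setminus\Sigma$, the pull-backs of the $A_i$ by suitable isometries $E_\infty\to E$ converge smoothly to $A_\infty$. Moreover, $\mu_\infty=|F_{A_\infty}|^2dV+\Theta\,\Hh^{n-4}|_\Sigma$.
\end{thm}

This leaves three questions. What control is there on the derivatives of $F_{A_i}$ near $\Sigma$? What is the value of $\Theta$? Is $E_\infty$ isometric to $E|_{M\setminus\Sigma}$?

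For Yang-Mills connections, the best answers to the first two are due to Naber and Valtorta \cite{NV}. They prove that $\int_{B_1}|\nabla^2F_A|$ is bounded by an unspecified constant that depends on the geometry, on the rank, and on a bound for the energy in $B_2$. They also prove the \emph{energy identity}: at $\Hh^{n-4}$-a.e.\ point of $\Sigma$, $\Theta$ is a sum of energies of bubbles. Rivi\`ere \cite{Riv} had earlier obtained the identity assuming the Hessian bound. The proof in \cite{NV} rests on a decomposition into annular and bubble regions and on the construction of harmonic gauges. Hessian bounds for stationary harmonic maps were obtained recently in \cite{DWW,Li}, again through annular regions and with constants that depend on the energy. For non-closed $\Omega$, the quantization of $\Theta$ is proved in \cite[Section 5]{CW} for $\Omega$-anti-self-dual instantons, and we know of no such result for general $\Omega$-YM connections.

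The third question is raised in \cite[Remark 1.3]{CW}, following \cite{Nak}. It is settled in \cite{CW} for Hermitian-Yang-Mills connections, where $\Sigma$ is a subvariety. In general, isometries have been available only over the members of an exhaustion of $M\setminus\Sigma$; see \cite{Wal}.

\subsection{Main results}
As in \cite{CW}, we take $M$ to be a relatively compact open subset of a manifold to which $g$ and $\Omega$ extend smoothly. Closed manifolds are allowed. We fix a small radius $r_0\in(0,1]$ depending only on $(M,g,\Omega)$. A \emph{cutoff} is a $1$-Lipschitz function $\delta:M\to[0,r_0]$ with compact support. The examples to keep in mind are $\delta\equiv r_0$ on a closed manifold, and the distance to the complement of a small ball. Given $\delta$, the \emph{curvature scale} of $A$ is
\begin{equation}\label{eq:rho}
\rho(x)=\sup\{r\in[0,\delta(x)]:\ r^2|F_A|\leq1\text{ on }B_r(x)\}.
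\end{equation}
Put
\[
p_n=\frac{(n-3)(n-4)}{(n-3)^2+1}<1 .
\]

\begin{thm}\label{thm:main}
For every $k\geq0$ and $p>p_n$ there is a constant $C=C(M,g,\Omega,k,p)$ such that, for every cutoff $\delta$ and every smooth $\Omega$-YM connection $A$ on a bundle of any rank,
\begin{equation}\label{eq:weighted}
\int_{\{\delta>0\}}\bigl(\rho^{k+2}|\nabla_A^kF_A|\bigr)^p\,\frac{\delta^4}{\rho^4}\,dV\leq C\int_M\Bigl((\delta^2|F_A|)^2+(\delta^2|F_A|)^p\Bigr)dV .
\end{equation}
\end{thm}

No bound on the energy is assumed. When $p=4/(k+2)$, the curvature scale cancels from the left hand side. Taking $\delta=(2r-d(x,\cdot))_+$ then gives the following.

\begin{cor}\label{cor:hessian}
If $2r\leq r_0$ and $B_{2r}(x)\Subset M$, then every smooth $\Omega$-YM connection satisfies
\begin{equation}\label{eq:hessian}
\int_{B_r(x)}|\nabla_A^2F_A|\leq C\int_{B_{2r}(x)}\bigl(|F_A|^2+r^{-2}|F_A|\bigr),\qquad C=C(M,g,\Omega).
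\end{equation}
More generally, whenever $p=4/(k+2)>p_n$,
\[
\int_{B_r(x)}|\nabla_A^kF_A|^{p}\leq C_k\int_{B_{2r}(x)}\bigl(|F_A|^2+r^{2p-4}|F_A|^p\bigr).
\]
This covers $k\leq2$ in all dimensions, $k=3$ for $n\leq8$, $k\leq4$ for $n=6$, $k\leq7$ for $n=5$, and all $k$ for $n=4$.
\end{cor}

\begin{rmk}
\begin{itemize}
\item For Yang-Mills connections, the gains over \cite{NV} are the linear dependence on the energy, the independence of the rank, and the exponents $p<1$, which give the critical bounds on third and higher derivatives. On the other hand, the constant in \cite{NV} needs only a sectional curvature bound, whereas we do not keep track of how many derivatives of $g$ are used. We treat only smooth connections, and we do not know whether $p_n$ is optimal for $n\geq5$.
\item Both terms on the right of \eqref{eq:hessian} are needed, and the linear growth is optimal. On $\R^n$, pull back an $SU(2)$ instanton of 't Hooft type from $\R^4$, with $N$ distinct centres near the origin, and let its scales tend to zero. Then $\int_{B_2}|F|^2\leq CN$ and $\int_{B_2}|F|\to0$, while each centre contributes a fixed amount to $\int_{B_1}|\nabla^2F|$. For the second term, take the abelian connection $t\sqrt{-1}\,\mathrm{Re}(x_1+\sqrt{-1}x_2)^3dx_3$ and let $t\to0$.
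\item The proof of Theorem \ref{thm:main} applies to \eqref{eq:main} for any smooth bundle map $T$. This includes Hermitian-Yang-Mills connections, with any Einstein constant, on any Hermitian manifold of complex dimension $m\geq2$. To see this, apply $d_A$ to $*F=-F\wedge\omega^{m-2}/(m-2)!+(\Lambda F)\,\omega^{m-1}/(m-1)!$.
\end{itemize}
\end{rmk}

The proof, in Section \ref{sec:weighted}, uses no choice of gauge and no neck decomposition. The refined Kato inequality gives $\Delta|F|^\beta\geq-C(1+|F|)|F|^\beta$ for some $\beta<1$. We apply the mean value inequality on balls of radius comparable to $K\rho$, where $K$ is large. Because $\beta<1$, the resulting kernel can be summed over all scales, and the main term is absorbed into the left hand side. The points where the absorption fails are controlled by the monotonicity formula.

The refined Kato inequality was used for Yang-Mills fields by R{\aa}de \cite{Rade}, by Smith and Uhlenbeck \cite{SU}, and in \cite{CW,BoChen,Vieira}, to prove decay and removable singularity theorems. The curvature scale, and the idea of summing the increments of a monotone quantity over scales, come from \cite{CN,NV}.

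In Section \ref{sec:identity} we use Theorem \ref{thm:main} to answer the second question.

\begin{thm}\label{thm:identity}
In Theorem \ref{thm:CW}, there is a set $\Sigma^\circ\subset\Sigma$ of Hausdorff dimension at most $n-5$, empty if $n=4$, with the following property. For each $x\in\Sigma\setminus\Sigma^\circ$ there are a subsequence, an $(n-4)$-plane $V\subset T_xM$, and non-flat smooth Yang-Mills connections $\widehat A_1,\dots,\widehat A_N$ on $S^4=V^\perp\cup\{\infty\}$ such that
\begin{equation}\label{eq:identity}
\Theta(x)=\sum_{\alpha=1}^N\int_{V^\perp}|F_{\widehat A_\alpha}|^2 .
\end{equation}
The $\widehat A_\alpha$ are distinct bubbles of the sequence, and they also account for the derivatives of the curvature, in the following sense.
\begin{enumerate}
\item There are $\xi_i^\alpha\to0$ in $T_xM$ and $s_i^\alpha\to0$ such that the pull-backs of $A_i$ under $\xi\mapsto\exp_x(\xi_i^\alpha+s_i^\alpha\xi)$ converge to the pull-back of $\widehat A_\alpha$, away from finitely many translates of $V$. For $\alpha\neq\alpha'$,
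\begin{equation}\label{eq:separated}
\frac{s_i^\alpha}{s_i^{\alpha'}}+\frac{s_i^{\alpha'}}{s_i^\alpha}+\frac{|\xi_i^\alpha-\xi_i^{\alpha'}|}{s_i^\alpha+s_i^{\alpha'}}\longrightarrow\infty .
\end{equation}
\item In normal coordinates at $x$ there are $4$-discs $P_i$, parallel to $V^\perp$, containing the $\xi_i^\alpha$ and shrinking to $x$, such that for $k=0,1,2$,
\[
\lim_{i\to\infty}\int_{P_i}|\nabla^kF_{A_i}|^{4/(k+2)}=\sum_{\alpha=1}^N\int_{V^\perp}|\nabla^kF_{\widehat A_\alpha}|^{4/(k+2)} .
\]
\end{enumerate}
\end{thm}

The last section concerns the third question, and is independent of the others.

\begin{thm}\label{thm:bundle}
In Theorem \ref{thm:CW}, suppose that $M$ is closed and that $E$ is Hermitian of rank $r$. If $r\leq2$ or $n\leq5$, then along a subsequence there are isometries $\Phi_i:E_\infty\to E|_{M\setminus\Sigma}$, defined on all of $M\setminus\Sigma$, such that $\Phi_i^*A_i\to A_\infty$ in $C^\infty_{loc}$. For arbitrary $r$ and $n$, the same holds over $M\setminus(\Sigma\cup Z)$, where $Z$ is a closed, locally finite polyhedron in $M\setminus\Sigma$ of dimension at most $n-6$.
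\end{thm}

\begin{rmk}
In particular, the third question has a positive answer for $SU(2)$ and $U(2)$ connections on closed manifolds of any dimension. We do not know whether $Z$ can always be taken to be empty when $r\geq3$.
\end{rmk}

\section{Local estimates for smooth $\Omega$-Yang-Mills connections}\label{sec:local}

The results in this section are essentially known. We include proofs because we need constants that do not depend on the rank.

Let $A$ be a smooth solution of \eqref{eq:main}. Write $F=F_A$, $\nabla=\nabla_A$ and $d\mu=|F|^2dV$. We use the Hilbert-Schmidt norm on endomorphisms, so that $|[a,b]|\leq2|a||b|$ in every rank, and we set $|F|^2=\sum_{a<b}|F_{ab}|^2$. In Sections \ref{sec:local} and \ref{sec:weighted}, the constants $C$ and $c$ depend only on $(M,g,T)$ and on the exponents involved. We take $r_0$ so small that balls of radius at most $r_0$ are uniformly close to Euclidean balls. On functions, $\Delta=-\nabla^*\nabla$.

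\subsection{Monotonicity}
Consider the stress-energy tensor $S(X,Y)=|F|^2g(X,Y)-2\langle\iota_XF,\iota_YF\rangle$. Its trace is $(n-4)|F|^2$. The Bianchi identity gives $(\Div S)(X)=2\langle d_A^*F,\iota_XF\rangle$, so
\begin{equation}\label{eq:stress}
|\Div S|\leq C|T||F|^2 .
\end{equation}
Apply the divergence theorem to $S(r\partial_r,\cdot)$ on $B_r(x)$. Since $\nabla(r\partial_r)=\mathrm{Id}+O(r^2)$ and $S(\partial_r,\partial_r)\leq|F|^2$, we get $r\frac{d}{dr}\mu(B_r(x))\geq(n-4-ar)\mu(B_r(x))$, where $a=a(M,g,T)\geq0$. This is the monotonicity formula of \cite{Price,CW}:
\begin{equation}\label{eq:mono}
\theta(x,r):=e^{ar}r^{4-n}\mu(B_r(x))\quad\text{is nondecreasing in }r\leq r_0,
\end{equation}
as long as $B_r(x)\subset M$. We shrink $r_0$ so that $e^{ar_0}\leq2$.

\subsection{$\epsilon$-Regularity}
The Weitzenb\"ock formula and \eqref{eq:main} give
\begin{equation}\label{eq:weitz}
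\nabla^*\nabla F=F*F+\mathrm{Rm}*F+\nabla T*F+T*\nabla F,
\end{equation}
where $*$ now denotes universal bilinear expressions.

\begin{lem}\label{lem:interior}
Suppose that $r\leq r_0$ and $|F|\leq r^{-2}$ on $B_r(x)\subset M$. Then for all $k\geq0$ and $s>0$,
\[
\sup_{B_{r/4}(x)}\bigl(r^k|\nabla^kF|\bigr)^s\leq Cr^{-n}\int_{B_{r/2}(x)}|F|^s .
\]
\end{lem}

\begin{proof}
Rescale so that $r=1$, and put $e_k=\sum_{j\leq k}|\nabla^jF|^2$. Differentiating \eqref{eq:weitz} gives
\[
|\nabla^*\nabla\nabla^kF|\leq C\sum_{i+j=k}|\nabla^iF||\nabla^jF|+C\sum_{j\leq k+1}|\nabla^jF| .
\]
On a ball where $e_{k-1}\leq C$ (for $k=0$, where $|F|\leq1$), it follows that
\[
\Delta e_k\geq|\nabla^{k+1}F|^2-Ce_k .
\]
For concentric balls $B'\Subset B''$ inside such a ball, the local maximum principle \cite[Theorem 9.20]{GT} gives $\sup_{B'}e_k\leq C\int_{B''}e_k$. Integration against a bump function gives $\int_{B'}e_{k+1}\leq C\int_{B''}e_k$. By induction along a finite chain of radii, $\sup_{B_{1/4}}e_k\leq C\int_{B_{1/3}}e_0$. Finally, the local maximum principle for $e_0$ with exponent $s/2$ gives $\sup_{B_{1/3}}|F|^s\leq C\int_{B_{1/2}}|F|^s$.
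\end{proof}

Now fix a cutoff $\delta$, and let $\rho$ be given by \eqref{eq:rho}. Then
\[
\rho(x)=\min\Bigl\{\delta(x),\ \inf_y\max\{d(x,y),|F(y)|^{-1/2}\}\Bigr\},
\]
so $\rho$ is $1$-Lipschitz. Since $F$ is bounded on the support of $\delta$, the ratio $\delta/\rho$ is bounded on $\{\delta>0\}$, by a number that depends on $A$.

\begin{lem}\label{lem:eps}
There is $\epsilon=\epsilon(M,g,T)>0$ such that $\mu(B_{3\rho(x)}(x))\geq\epsilon\rho(x)^{n-4}$ whenever $0<\rho(x)\leq\delta(x)/10$.
\end{lem}

\begin{proof}
We use Schoen's point-picking argument, as in \cite{Nak}. Write $\rho=\rho(x)$. Since $\rho<\delta(x)$, we have $\sup_{B_\rho(x)}|F|=\rho^{-2}$. Let $y$ maximize $(2\rho-d(x,y))^2|F(y)|$ over $\overline B_{2\rho}(x)$. The maximum is at least $1$, so $s:=|F(y)|^{-1/2}\leq2\rho-d(x,y)$. By maximality, $|F|\leq4s^{-2}$ on $B_{s/2}(y)$. Lemma \ref{lem:interior} gives $\theta(y,s/2)\geq c$, and \eqref{eq:mono} then gives $\theta(y,\rho)\geq c$. The result follows because $B_\rho(y)\subset B_{3\rho}(x)$.
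\end{proof}

\subsection{The refined Kato inequality}
The next lemma combines \eqref{eq:weitz} with the refined Kato inequality for $2$-forms; compare \cite{CGH}, \cite[Theorem 5]{SU} and \cite[Section 6]{CW}.

\begin{lem}\label{lem:kato}
Let $\frac{n-3}{n-2}<\beta<1$. If $R\leq r_0$ and $B_R(x)\Subset M$, then
\begin{equation}\label{eq:meanvalue}
|F(x)|^\beta\leq C\int_{B_R(x)}\Bigl(R^{-n}+d(x,y)^{2-n}\bigl(1+|F(y)|\bigr)\Bigr)|F(y)|^\beta\,dV_y .
\end{equation}
\end{lem}

\begin{proof}
At a point where $F\neq0$, choose an orthonormal frame in which $d|F|$ is a multiple of the first covector. Then $|d|F||\leq|\nabla_1F|$. For distinct $a,b\geq2$,
\[
\nabla_1F_{1b}=-(d_A^*F)_b-\sum_{j\neq1,b}\nabla_jF_{jb},\qquad\nabla_1F_{ab}=\nabla_aF_{1b}-\nabla_bF_{1a}.
\]
Each right hand side contains at most $n-2$ components of the tensors $\nabla_jF$ with $j\geq2$. As $F_{1b}$ and $F_{ab}$, $a<b$, run over the components of $F$, none of these is used twice. Hence
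\[
|\nabla_1F|\leq\sqrt{n-2}\,\Bigl(\sum_{j\geq2}|\nabla_jF|^2\Bigr)^{1/2}+|d_A^*F| .
\]
Since $|d_A^*F|\leq C|F|$, we get $|\nabla F|^2\geq(1+\kappa)|d|F||^2-C_\kappa|F|^2$ for every $\kappa<1/(n-2)$. By \eqref{eq:weitz}, for every $\sigma>0$,
\[
\tfrac12\Delta|F|^2\geq(1-\sigma)|\nabla F|^2-C_\sigma(1+|F|)|F|^2 .
\]
As $1-\beta<1/(n-2)$, we can choose $\kappa$ and $\sigma$ with $(1-\sigma)(1+\kappa)\geq2-\beta$. Thus
\[
\tfrac12\Delta|F|^2\geq(2-\beta)|d|F||^2-C(1+|F|)|F|^2 .
\]
For $\tau>0$, the chain rule now shows that $v=(|F|^2+\tau)^{\beta/2}$ satisfies $\Delta v\geq-h$, where $h=C(1+|F|)|F|^\beta$. This also holds at the zeros of $F$, which are minima of $v$.

Let $v'$ be the Dirichlet Green potential of $h$ on $B_R(x)$. Then $v'\geq0$ and $v'(x)\leq C\int_{B_R(x)}d(x,y)^{2-n}h\,dV_y$. The function $v-v'$ is subharmonic and at most $v$, so $(v-v')(x)\leq CR^{-n}\int_{B_R(x)}v$. Letting $\tau\to0$ gives \eqref{eq:meanvalue}.
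\end{proof}

\section{The weighted curvature estimate}\label{sec:weighted}

\subsection{Elementary properties}
On $\{\delta>0\}$ we define
\[
w=\rho^2|F|\leq1,\qquad dm=\delta^4\rho^{-4}dV,\qquad\text{and we put}\quad\mathcal E=\int_M\delta^4\,d\mu .
\]
The measure $m$ is finite, and $\int w^2dm=\mathcal E$. Let $K\geq12$ be a constant, to be fixed in Section \ref{sec:proofmain}. Until then, a constant that depends on $K$ is written $C_K$. Set
\[
W=\{x:\ 0<10K\rho(x)\leq\delta(x)\},\qquad W'=\bigcup_{x\in W}B_{K\rho(x)}(x).
\]
If $x\in W$ and $y\in B_{K\rho(x)}(x)$, the Lipschitz bounds give
\begin{equation}\label{eq:compare}
\tfrac9{10}\delta(x)\leq\delta(y)\leq\tfrac{11}{10}\delta(x),\qquad\rho(y)\leq2K\rho(x).
\end{equation}

\begin{lem}\label{lem:volume}
$\Vol(W')\leq C\mathcal E$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be as in \eqref{eq:compare}. By Lemma \ref{lem:eps} and \eqref{eq:mono}, $\mu(B_{\delta(x)/10}(x))\geq c\,\delta(x)^{n-4}$. This ball lies in $B_{\delta(y)/2}(y)$, so
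\[
1\leq C\delta(y)^{4-n}\mu(B_{\delta(y)/2}(y))\qquad\text{for all }y\in W'.
\]
If $z\in B_{\delta(y)/2}(y)$, then $\frac23\delta(z)\leq\delta(y)\leq2\delta(z)$ and $y\in B_{\delta(z)}(z)$. Integrate over $y$ and apply Fubini's theorem.
\end{proof}

We call $x\in W$ \emph{good} if
\begin{equation}\label{eq:good}
\mu(B_{4K\rho(x)}(x))\leq5^nK^{n-4}\mu(B_{6\rho(x)}(x)),
\end{equation}
and \emph{bad} otherwise. This splits $W$ into Borel sets $\Wg$ and $\Wb$.

\subsection{The good points}
The good points of a given curvature scale occupy no more volume than a tube around a set of codimension four. It is essential that the constant below involves neither the energy nor $K$.

\begin{lem}\label{lem:count}
For all $y\in M$ and $s>0$, the set
\[
Y=\{x\in\Wg:\ s\leq\rho(x)<2s,\ d(x,y)<K\rho(x)\}
\]
has volume at most $CK^{n-4}s^n$.
\end{lem}

\begin{proof}
Assume that $Y\neq\emptyset$, and let $\{x_\alpha\}$ be a maximal subset of $Y$ with mutual distances at least $24s$. The balls $B_{6\rho(x_\alpha)}(x_\alpha)$ are disjoint and lie in $B=B_{3Ks}(y)$. In particular $\mu(B)>0$, by Lemma \ref{lem:eps}. Since $B\subset B_{4K\rho(x_\alpha)}(x_\alpha)$, \eqref{eq:good} shows that each of these balls carries at least the fraction $5^{-n}K^{4-n}$ of $\mu(B)$. So there are at most $5^nK^{n-4}$ points $x_\alpha$, and the balls $B_{24s}(x_\alpha)$ cover $Y$.
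\end{proof}

Fix $p$ with $p_n<p<\frac{n-3}{n-2}$. This range is nonempty because $(n-4)(n-2)<(n-3)^2+1$. At $\beta=\frac{n-3}{n-2}$ we have $\frac{n-2}{\beta}-2=\frac{(n-3)^2+1}{n-3}$. By the definition of $p_n$, we can therefore choose $\beta\in(\frac{n-3}{n-2},1)$ so that
\begin{equation}\label{eq:exponents}
q:=p/\beta<1,\qquad\gamma:=(n-2)q-2p>n-4 .
\end{equation}

\begin{lem}\label{lem:pointwise}
For $x\in W$,
\[
w(x)^p\leq C\int_{B_{K\rho(x)}(x)}\Bigl(\frac{\rho}{K\rho(x)}\Bigr)^{\gamma}\Bigl(K^{-2p}+K^\gamma(\rho^{2q}+w^q)\Bigr)w^p\,\frac{dV}{\rho^n}.
\]
\end{lem}

\begin{proof}
Let $R=K\rho(x)/2$. By Vitali's lemma, $B_R(x)$ is covered by balls $B_\alpha=B_{\rho_\alpha/4}(y_\alpha)$, where $y_\alpha\in B_R(x)$ and $\rho_\alpha=\rho(y_\alpha)$, such that the balls $\frac15B_\alpha$ are disjoint. We have $\rho_\alpha\leq K\rho(x)$, so $2B_\alpha\subset B_{K\rho(x)}(x)$. On $2B_\alpha$ we have $\frac12\rho_\alpha\leq\rho\leq\frac32\rho_\alpha$. Hence the balls $2B_\alpha$ have bounded overlap.

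Next,
\[
\int_{B_\alpha}d(x,y)^{2-n}dV_y\leq C\rho_\alpha^n\rho(x)^{2-n}.
\]
Indeed, if $\rho(x)\leq2\rho_\alpha$, this holds because the integral is at most $C\rho_\alpha^2$. Otherwise $d(x,y_\alpha)\geq\rho(x)-\rho_\alpha\geq\rho(x)/2$, and then $d(x,\cdot)\geq\rho(x)/4$ on $B_\alpha$.

Put $b_\alpha=\sup_{B_\alpha}|F|$. We split the integral in \eqref{eq:meanvalue} over the $B_\alpha$ and raise to the power $q$. Since $t\mapsto t^q$ is subadditive,
\begin{equation}\label{eq:sum}
|F(x)|^p\leq C\sum_\alpha\rho_\alpha^{nq}\Bigl(R^{-nq}b_\alpha^p+\rho(x)^{(2-n)q}\bigl(b_\alpha^p+b_\alpha^{p+q}\bigr)\Bigr).
\end{equation}
By Lemma \ref{lem:interior}, $b_\alpha^s\leq C\rho_\alpha^{-2s}\int_{2B_\alpha}w^s\rho^{-n}dV$ for $s=p$ and $s=p+q$. Multiply \eqref{eq:sum} by $\rho(x)^{2p}$, and write $t_\alpha=\rho_\alpha/(K\rho(x))\leq1$. Using $nq=\gamma+2q+2p$, we obtain
\[
w(x)^p\leq C\sum_\alpha\int_{2B_\alpha}\Bigl(K^{-2p}t_\alpha^{\gamma+2q}+K^\gamma t_\alpha^\gamma\bigl(\rho_\alpha^{2q}+w^q\bigr)\Bigr)w^p\,\frac{dV}{\rho^n}.
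\]
The lemma follows from $t_\alpha\leq1$ and the bounded overlap.
\end{proof}

\begin{prop}\label{prop:good}
There is a constant $C_1$, independent of $K$, such that
\[
\int_{\Wg}w^pdm\leq C_1\int_{W'}\Bigl(K^{-2p}+K^\gamma(\rho^{2q}+w^q)\Bigr)w^p\,dm .
\]
\end{prop}

\begin{proof}
Integrate Lemma \ref{lem:pointwise} over $\Wg$ with respect to $m$, and exchange the order of integration. By \eqref{eq:compare} we may replace $\delta(x)$ by $2\delta(y)$. It then suffices to show that, for $y\in W'$,
\[
J(y):=\int_{\{x\in\Wg:\,d(x,y)<K\rho(x)\}}\Bigl(\frac{\rho(y)}{K\rho(x)}\Bigr)^\gamma\frac{dV_x}{\rho(x)^4}\leq C\rho(y)^{n-4}.
\]
By \eqref{eq:compare}, each $x$ in the domain of integration satisfies $s_j\leq\rho(x)<2s_j$ for some $j\geq0$, where $s_j=2^j\rho(y)/(2K)$. Lemma \ref{lem:count} gives
\[
J(y)\leq C\sum_{j\geq0}\Bigl(\frac{\rho(y)}{Ks_j}\Bigr)^\gamma(Ks_j)^{n-4}\leq C\rho(y)^{n-4}\sum_{j\geq0}2^{-j(\gamma-n+4)} .
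\]
The series converges by \eqref{eq:exponents}.
\end{proof}

\subsection{The bad points}
Near a bad point, the monotone quantity $\theta$ crosses a dyadic level within a controlled range of scales. At a given centre, each level can be crossed only once. This yields the following packing estimate.

\begin{prop}\label{prop:bad}
$m(\Wb)\leq C_K\,\mathcal E$.
\end{prop}

\begin{proof}
Let $\vartheta=\theta/\epsilon$, with $\epsilon$ as in Lemma \ref{lem:eps}. For $j\geq1$ and $z\in M$, put
\[
I_j(z)=\bigl\{r\in(0,\delta(z)/5K]:\ \vartheta(z,2^{-j}r)\leq2^j<\vartheta(z,5Kr)\bigr\}.
\]
If $r,r'\in I_j(z)$, then $2^{-j}r<5Kr'$ by \eqref{eq:mono}. Hence $I_j(z)$ is covered by at most $C_Kj$ intervals of the form $[s,2s)$. We claim that for each $x\in\Wb$ there is $j\geq1$ with
\begin{equation}\label{eq:claim}
\mu\bigl(\{z\in B_{5\rho(x)}(x):\ \rho(x)\in I_j(z)\}\bigr)\geq c\,2^{j/2}\rho(x)^{n-4}.
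\end{equation}

To prove this, write $\rho=\rho(x)$ and $N(t)=\epsilon^{-1}\rho^{4-n}\mu(B_{t\rho}(x))$. Then $N(3)\geq1$ by Lemma \ref{lem:eps}, and $N(4K)>5^nK^{n-4}N(6)$ because $x$ is bad. We select a radius as in Borel's growth lemma. Let $t_i=5-2^{1-i}$ for $i\geq0$, so that $t_0=3$ and $t_{i+1}=t_i+2^{-i}$. Choose $i$ to maximize $2^{-ni}N(t_i)$, and put $N_*=N(t_i)$. Then
\[
2^{ni}\leq N_*\leq N(6),\qquad N(t_{i+1})\leq2^nN_* .
\]
Let $z\in B_{t_i\rho}(x)$. Then $\delta(z)\geq\delta(x)/2\geq5K\rho$, and we have the inclusions
\[
B_{2^{-i}\rho}(z)\subset B_{t_{i+1}\rho}(x),\qquad B_\rho(z)\subset B_{6\rho}(x),\qquad B_{4K\rho}(x)\subset B_{5K\rho}(z).
\]
Together with \eqref{eq:mono}, they give
\begin{align*}
\vartheta(z,2^{-i}\rho)&\leq2\cdot2^{i(n-4)}N(t_{i+1})\leq2^{n+1}N_*^2,\\
\vartheta(z,2^{-i}\rho)&\leq\vartheta(z,\rho)\leq2N(6),\\
\vartheta(z,5K\rho)&\geq(5K)^{4-n}N(4K)>4N(6).
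\end{align*}
Let $j$ be the least integer with $2^j\geq\min\{2^{n+1}N_*^2,\,2N(6)\}$. Then $j\geq1$, and
\[
2^i\leq N_*\leq2^j<\min\{2^{n+2}N_*^2,\,4N(6)\}.
\]
It follows that
\[
\vartheta(z,2^{-j}\rho)\leq\vartheta(z,2^{-i}\rho)\leq2^j<\vartheta(z,5K\rho).
\]
So $\rho\in I_j(z)$ for every $z\in B_{t_i\rho}(x)$. This ball has $\mu$-measure $\epsilon N_*\rho^{n-4}\geq c\,2^{j/2}\rho^{n-4}$, which proves \eqref{eq:claim}.

By \eqref{eq:claim}, the bound $\delta(x)\leq2\delta(z)$, and Fubini's theorem,
\[
m(\Wb)\leq C\sum_{j\geq1}2^{-j/2}\int_M\delta(z)^4\left(\int_{\{x:\ d(x,z)<5\rho(x),\ \rho(x)\in I_j(z)\}}\frac{dV_x}{\rho(x)^n}\right)d\mu(z).
\]
The points with $\rho(x)\in[s,2s)$ lie in $B_{10s}(z)$, so they contribute at most $C$ to the inner integral. The inner integral is therefore at most $C_Kj$. Since $\sum_jj2^{-j/2}<\infty$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
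We keep $p_n<p<\frac{n-3}{n-2}$ for the moment, and put $I=\int_{W'}w^pdm<\infty$. Fix $K\geq12$ so large that $C_1K^{-2p}\leq\frac14$. Then fix $\eta\in(0,1)$ so small that $2C_1K^\gamma\eta^q\leq\frac14$. We have $\rho\leq1$ and $w\leq1$. Considering separately whether each of $\rho$ and $w$ exceeds $\eta$, we find
\[
(\rho^{2q}+w^q)w^p\leq2\eta^qw^p+\eta^{-4}(\rho^4+w^2).
\]
Now $\rho^4dm\leq dV$ and $\int w^2dm=\mathcal E$. So Proposition \ref{prop:good} gives
\[
\int_{\Wg}w^pdm\leq\tfrac12I+C\bigl(\Vol(W')+\mathcal E\bigr).
\]
On $\{\delta>0\}\setminus W$ we have $dm\leq(10K)^4dV$. Hence, by Lemma \ref{lem:volume} and Proposition \ref{prop:bad},
\[
I\leq\int_{\Wg}w^pdm+m(\Wb)+(10K)^4\Vol(W')\leq\tfrac12I+C\mathcal E .
\]
Therefore $\int_Ww^pdm\leq C\mathcal E$. Since $w\leq1$, this bound persists for every larger exponent.

Now let $p>p_n$ be arbitrary. Outside $W$ we have $w^pdm\leq(10K)^4(\delta^2|F|)^pdV$. Adding the two contributions proves \eqref{eq:weighted} for $k=0$. For $k\geq1$, Lemma \ref{lem:interior} gives
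\[
\bigl(\rho^{k+2}|\nabla^kF|\bigr)^p(x)\leq C\int_{B_{\rho(x)/2}(x)}w^p\,\frac{dV}{\rho^n}.
\]
If $y\in B_{\rho(x)/2}(x)$, then $x\in B_{\rho(y)}(y)$, $\rho(x)\geq\frac23\rho(y)$ and $\delta(x)\leq2\delta(y)$. By Fubini's theorem, the left hand side of \eqref{eq:weighted} is at most $C\int w^pdm$. This completes the proof.\qed

\section{The energy identity}\label{sec:identity}

The reduction to a four dimensional slice follows the scheme of \cite{Lin,Tian,LR,Riv}. The estimate on the necks comes directly from Theorem \ref{thm:main}. Constants in this section may depend on the sequence.

The proof of Theorem \ref{thm:CW} uses only monotonicity, $\epsilon$-regularity and gauge fixing, and these are uniform under rescaling. It therefore applies to blow-up sequences, for which the metrics converge to the flat metric and $T\to0$. The limits are then Yang-Mills connections.

\subsection{Tangent cone measures}
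We use the stratification in \cite[Section 3.2]{CW}. It provides a set $\Sigma^\circ\subset\Sigma$ of Hausdorff dimension at most $n-5$, empty for $n=4$, with the following property. At each $x\in\Sigma\setminus\Sigma^\circ$, some tangent measure of $\mu_\infty$ is invariant under translation along an $(n-4)$-plane $V$, and is homogeneous of degree $n-4$. Such a measure is the product of $\Hh^{n-4}|_V$ with a dilation invariant Radon measure on $V^\perp$. It therefore equals $\Theta\,\Hh^{n-4}|_V$, where $\Theta=\Theta(x)$.

Fix such a point $x$. By a diagonal argument, there are a subsequence and scales $\lambda_i\to0$ such that, after rescaling normal coordinates at $x$ by $\lambda_i$,
\begin{equation}\label{eq:cone}
\mu_i:=|F_i|^2dV_{g_i}\rightharpoonup\Theta\,\Hh^{n-4}|_V\quad\text{on }\R^n=V\times V^\perp .
\end{equation}
Here $F_i$, $g_i$ and $T_i$ denote the rescaled objects. The metrics $g_i$ converge smoothly to the flat metric, and $T_i\to0$. By \eqref{eq:cone}, $F_i\to0$ locally uniformly away from $V$. We write points as $(y,z)\in V\times V^\perp$, and we let $\partial_1,\dots,\partial_{n-4}$ span $V$. Put $|\iota_VF|^2=\sum_{a\leq n-4}|\iota_{\partial_a}F|^2$.

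\begin{lem}\label{lem:tangential}
Let $e_i$ be the density of $\mu_i$ with respect to Lebesgue measure. On $B_4$ we have
\begin{equation}\label{eq:div}
\partial_ae_i=\sum_{b=1}^n\partial_bG_{i,ab}+h_{i,a}\qquad(1\leq a\leq n-4),
\end{equation}
where $f_i:=|G_i|+|h_i|+|\iota_VF_i|^2\to0$ in $L^1(B_4)$.
\end{lem}

\begin{proof}
Test \eqref{eq:stress} with the vector field $\phi\cdot(0,z)$, where $\phi\geq0$ is smooth and compactly supported. The trace of $S$ over $V^\perp$ is $2|\iota_VF_i|^2+o(1)|F_i|^2$. Hence
\[
2\int\phi\,|\iota_VF_i|^2\leq C\int|z||\nabla\phi|\,d\mu_i+o(1),
\]
and the right hand side tends to zero by \eqref{eq:cone}.

Now write the $a$-th component of \eqref{eq:stress} in coordinates. This gives \eqref{eq:div}, with
\[
G_{i,ab}=2\sqrt{\det g_i}\sum_cg_i^{bc}\langle\iota_{\partial_a}F_i,\iota_{\partial_c}F_i\rangle,\qquad|h_i|\leq o(1)|F_i|^2 .
\]
The Cauchy-Schwarz inequality shows that $G_i\to0$ in $L^1(B_4)$.
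\end{proof}

\subsection{Choice of a slice}
Let $\rho_i$ be the curvature scale for the cutoff $(4-|\cdot|)_+$. In the original metric this is an admissible cutoff for large $i$. Put
\[
\widehat w_i=\sum_{k=0}^2\rho_i^{k+2}|\nabla^kF_i|,
\]
and fix $p\in(p_n,1)$. The two sides of \eqref{eq:weighted} scale in the same way, so Theorem \ref{thm:main} gives
\begin{equation}\label{eq:bulk}
\int_{B_1^V\times B_1^\perp}\widehat w_i^{\,p}\rho_i^{-4}\leq C .
\end{equation}
Here $B^V_r$ and $B^\perp_r$ denote balls in $V$ and in $V^\perp$.

\begin{lem}\label{lem:slice}
There are points $y_i\in B_1^V$ such that the discs $P_i=\{y_i\}\times B_1^\perp$ satisfy:
\begin{enumerate}
\item $\int_{P_i}|F_i|^2\to\Theta$;
\item $\sup_{0<r<1}r^{4-n}\int_{B_r^V(y_i)\times B_2^\perp}f_i\to0$;
\item $\int_{P_i}\widehat w_i^{\,p}\rho_i^{-4}\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=4$ there is no choice to make, and the three properties are immediate. Let $n\geq5$. Take $\chi\in C_c^\infty(B_1^\perp)$ equal to $1$ near $0$, and put $\psi_i(y)=\int\chi(z)e_i(y,z)\,dz$. On $B_2^V$ we have $\psi_i\rightharpoonup\Theta$ as measures. By \eqref{eq:div}, $\nabla\psi_i=\Div G_i'+h_i'$, where $G_i'$ and $h_i'$ tend to zero in $L^1(B_2^V)$.

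We claim that $\psi_i\to\Theta$ in measure on $B_1^V$. This is a form of Allard's constancy lemma \cite{All}. Let $\Gamma$ be the fundamental solution of the Laplacian on $V$, and let $\zeta\in C_c^\infty(B_2^V)$ equal $1$ on $B^V_{3/2}$. Then
\[
\zeta\psi_i=\nabla\Gamma*\Div(\zeta G_i')+\nabla\Gamma*(\zeta h_i'-G_i'\nabla\zeta)+\nabla\Gamma*(\psi_i\nabla\zeta).
\]
The first term tends to zero in measure, by the weak $(1,1)$ estimate of Calder\'on and Zygmund. The second tends to zero in $L^1_{loc}$. The third converges pointwise on $B_1^V$ to $\nabla\Gamma*(\Theta\nabla\zeta)=\Theta$. This proves the claim.

By the Hardy-Littlewood maximal inequality, the supremum in (2), viewed as a function of the centre, also tends to zero in measure. By \eqref{eq:bulk} and Chebyshev's inequality, (3) holds on at least half of $B_1^V$. So we can choose $y_i$ for which (2) and (3) hold and $\psi_i(y_i)\to\Theta$. Since $F_i\to0$ locally uniformly away from $V$, (1) follows.
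\end{proof}

\subsection{Bubbling connections}
We call a sequence $\xi_i=(y_i,z_i)\in P_i$ \emph{active} if $\liminf\widehat w_i(\xi_i)>0$. Its scale is $r_i=\rho_i(\xi_i)$. For $R>1$, we attach to it the region
\[
P_i(R)=\{\xi\in P_i:\ |\xi-\xi_i|\leq Rr_i,\ \rho_i(\xi)\geq r_i/R\}.
\]

\begin{prop}\label{prop:bubble}
An active sequence has $r_i\to0$ and $z_i\to0$. Along a subsequence, the blow-ups at $\xi_i$ with scale $r_i$ converge, away from finitely many translates of $V$, to the pull-back of a Yang-Mills connection $\widehat A$ on $S^4=V^\perp\cup\{\infty\}$. The energy of $\widehat A$ is at least a universal constant $\epsilon'>0$. For $k=0,1,2$,
\begin{equation}\label{eq:bubblelimit}
\lim_{R\to\infty}\lim_{i\to\infty}\int_{P_i(R)}|\nabla^kF_i|^{4/(k+2)}=\int_{V^\perp}|\nabla^kF_{\widehat A}|^{4/(k+2)},
\end{equation}
where the inner limit may be read as either $\limsup$ or $\liminf$.
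\end{prop}

\begin{proof}
Suppose that $r_i\geq c>0$ along a subsequence. Then $F_i$ is uniformly bounded on $B_{r_i}(\xi_i)$ and tends to zero almost everywhere. Lemma \ref{lem:interior} gives $\widehat w_i(\xi_i)\to0$, which is a contradiction. So $r_i\to0$. Since $\rho_i$ is bounded below on compact subsets of $B_4\setminus V$, also $z_i\to0$.

By \eqref{eq:mono}, the energy measures of the blow-ups subconverge to a measure $\mu'$ with $\mu'(B_R)\leq CR^{n-4}$ for all $R$. The connections subconverge to a Yang-Mills connection $A'$ away from the set $\Sigma'$ where $\mu'$ has positive density. By Lemma \ref{lem:slice}(2), the rescalings of $G_i$, $h_i$ and $|\iota_VF_i|^2$ tend to zero in $L^1_{loc}$. Hence $\iota_VF_{A'}=0$, and \eqref{eq:div} shows that $\mu'=\Hh^{n-4}|_V\otimes\mu''$ for a measure $\mu''$ on $V^\perp$. The growth bound on $\mu'$ forces $\mu''$ to be finite.

The density of $\mu'$ at $(y,z)$ is $\mu''(\{z\})$, and it is bounded below on $\Sigma'$. So $\Sigma'=V\times\mathcal S$ for a finite set $\mathcal S$. As $\iota_VF_{A'}=0$, parallel transport along $V$ identifies $A'$ with the pull-back of a finite energy Yang-Mills connection $\widehat A$ on $V^\perp\setminus\mathcal S$. By Uhlenbeck's removable singularity theorem \cite{Uhl}, $\widehat A$ extends smoothly to $S^4$.

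After the blow-up, the curvature scale at the origin is $1$. The convergence is therefore smooth near the origin, and $\widehat A$ is not flat because the sequence is active. On flat $\R^4$ with $T=0$, Lemma \ref{lem:eps} holds for every $r_0$, by scaling. It gives the lower bound $\epsilon'$ on the energy.

Finally, the rescaled curvature scales are uniformly Lipschitz. They are bounded below on compact subsets of $V^\perp\setminus\mathcal S$, and they tend to zero at the points of $\mathcal S$. So for fixed $R$ and large $i$, the rescaled region $P_i(R)$ lies in a fixed compact subset of $V^\perp\setminus\mathcal S$. Conversely, each compact subset lies in the rescaled $P_i(R)$ for all large $R$ and $i$. The integrals in \eqref{eq:bubblelimit} are scale invariant, so \eqref{eq:bubblelimit} follows from the smooth convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:identity}}
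We say that two active sequences are \emph{separated} if their centres and scales satisfy \eqref{eq:separated}. In that case, for fixed $R$, their regions $P_i(R)$ are disjoint for large $i$. Indeed, at a common point $\rho_i$ would be comparable to both scales, and the distance between the centres would be at most $R$ times the sum of the scales.

Consider families of pairwise separated active sequences, defined along some subsequence, whose blow-ups converge as in Proposition \ref{prop:bubble}. By \eqref{eq:bubblelimit} and Lemma \ref{lem:slice}(1), such a family has at most $\Theta/\epsilon'$ members. Choose a family of the largest possible size $N\geq0$, and pass to its subsequence. Denote its bubbles by $\widehat A_\alpha$ and its regions by $P_i^\alpha(R)$. Put $\mathcal N_i(R)=P_i\setminus\bigcup_\alpha P_i^\alpha(R)$. We claim that
\begin{equation}\label{eq:neck}
\lim_{R\to\infty}\limsup_{i\to\infty}\ \sup_{\mathcal N_i(R)}\widehat w_i=0 .
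\end{equation}
If not, then along a subsequence there are $R_i\to\infty$ and an active sequence $\xi_i\in\mathcal N_i(R_i)$. By the definition of the regions, it is separated from every member of the family. By Proposition \ref{prop:bubble}, it can be added to the family along a further subsequence. This contradicts the choice of $N$.

For $k\leq2$ we have $4/(k+2)\geq1>p$. By Lemma \ref{lem:slice}(3),
\[
\int_{\mathcal N_i(R)}|\nabla^kF_i|^{4/(k+2)}\leq\int_{\mathcal N_i(R)}\widehat w_i^{\,4/(k+2)}\rho_i^{-4}\leq C\Bigl(\sup_{\mathcal N_i(R)}\widehat w_i\Bigr)^{4/(k+2)-p}.
\]
Combining this with \eqref{eq:neck} and \eqref{eq:bubblelimit} proves statement (2) of the theorem. The case $k=0$ and Lemma \ref{lem:slice}(1) give \eqref{eq:identity}. In particular $N\geq1$. Statement (1) follows on multiplying the centres and scales by $\lambda_i$.\qed

\section{The limiting bundle}\label{sec:bundle}

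The obstruction to patching the local isometries of Theorem \ref{thm:CW} is that their homotopy classes over a fixed compact set may take infinitely many values. We exclude this by bounding Chern-Simons invariants.

\subsection{Degrees of gauge transformations}
Let $E$ be a Hermitian bundle of rank $r$ over a finite simplicial complex $L$, and let $\mathcal G$ be its gauge group. An element $u\in\mathcal G$ has a mapping torus $E_u\to L\times S^1$. Put
\[
\deg_ku=\ch_k(E_u)/[S^1]\in H^{2k-1}(L;\Q).
\]

\begin{lem}\label{lem:degree}
The homomorphism $(\deg_1,\dots,\deg_r):\pi_0\mathcal G\to\bigoplus_{k=1}^rH^{2k-1}(L;\Q)$ has finite kernel, and its image is a lattice of full rank.
\end{lem}

\begin{proof}
This is a standard consequence of localization theory. We may assume that $L$ is connected. By \cite[Proposition 2.4]{AB}, $\pi_0\mathcal G$ is the fundamental group of the component of $\Map(L,BU(r))$ that classifies $E$. The map $(\ch_1,\dots,\ch_r):BU(r)\to\prod_kK(\Q,2k)$ is a rationalization. By \cite[Theorems II.2.5 and II.3.11]{HMR}, the components of $\Map(L,BU(r))$ are nilpotent, and composition with this map rationalizes them. The homomorphism in the lemma is thus the rationalization of the nilpotent group $\pi_0\mathcal G$. This group is finitely generated, because $L$ is finite and $BU(r)$ has finite type. Both assertions follow.
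\end{proof}

For two connections $B$ and $B'$ on a smooth bundle, let $\CS_k(B,B')$ be the Chern-Simons form, so that $d\CS_k(B,B')=\ch_k(B)-\ch_k(B')$. It is invariant under isometries. Writing $\equiv$ for equality modulo exact forms, we have $\CS_k(B,B')+\CS_k(B',B'')\equiv\CS_k(B,B'')$. For a suitable orientation of $S^1$, the closed form $\CS_k(u^*B,B)$ represents $\deg_ku$.

\subsection{Proof of Theorem \ref{thm:bundle}}
Triangulate $X=M\setminus\Sigma$, and exhaust it by finite subcomplexes $L_j\subset\operatorname{int}L_{j+1}$. Along a subsequence, there are isometries $\Psi_i:E_\infty\to E$, defined near $L_i$, such that $\Psi_i^*A_i\to A_\infty$ in $C^\infty_{loc}(X)$. Put $d=n$ if $r\leq2$, and $d=4$ otherwise. Skeleta are denoted by superscripts in parentheses.

\emph{Step 1: normalization.} Fix a connection $A_0$ on $E$, and let $k\leq\min\{2,r\}$. Let $\mathsf G$ be the Green operator of the Hodge Laplacian on $M$. By the Hodge decomposition,
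\[
\CS_k(A_i,A_0)\equiv h_{i,k}+d^*\mathsf G\bigl(\ch_k(A_i)-\ch_k(A_0)\bigr),
\]
where $h_{i,k}$ is harmonic. Since $k\leq2$, the energy bound shows that $\ch_k(A_i)$ is bounded in $L^1$. The operator $d^*\mathsf G$ is bounded on $L^1$, so the last term is bounded in $L^1$ as well.

Replacing $(A_i,\Psi_i)$ by $(u_i^*A_i,u_i^{-1}\Psi_i)$, where $u_i$ is a gauge transformation over $M$, does not affect the statement to be proved. It adds $\deg_ku_i$ to the class of $h_{i,k}$. By Lemma \ref{lem:degree} applied to $M$, we can therefore arrange that the $h_{i,k}$ are bounded. Then $\CS_k(A_i,A_0)$ is, modulo exact forms, bounded in $L^1(M)$.

\emph{Step 2: finiteness.} Fix $j$, and a small open neighbourhood $U_j$ of $L_j$. For $i>j$, the degree $\deg_k(\Psi_i\Psi_j^{-1})$ is represented on $U_j$ by
\[
\CS_k(\Psi_i^*A_0,\Psi_j^*A_0)\equiv-\CS_k(A_i,A_0)+\CS_k(\Psi_i^*A_i,\Psi_j^*A_0).
\]
The last term converges uniformly on $U_j$ as $i\to\infty$. By Step 1, the pairing of this degree with any closed, compactly supported form on $U_j$ is therefore bounded in $i$. By Poincar\'e duality, the classes $\deg_k(\Psi_i\Psi_j^{-1})$, for $k\leq\min\{2,r\}$, are bounded in $H^{2k-1}(L_j;\R)$.

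On $L_j^{(d)}$ these are the only degrees that occur in Lemma \ref{lem:degree}, since either $r\leq2$ or $d=4$. A bounded subset of a lattice is finite. So the restrictions $\Psi_i|_{L_j^{(d)}}$ lie in finitely many homotopy classes. After passing to a diagonal subsequence and relabelling, we may assume that
\begin{equation}\label{eq:homotopic}
\Psi_i\simeq\Psi_j\quad\text{over }L_j^{(d)},\text{ for all }i\geq j .
\end{equation}

\emph{Step 3: extension over the $(d+1)$-skeleton.} Fix $j$. For $l\geq j$, we construct continuous isometries $\sigma_l$ over $L_l^{(d+1)}$, each extending the previous one, such that $\sigma_l\simeq\Psi_l$ over $L_l^{(d)}$. Start with $\sigma_j=\Psi_j$. Given $\sigma_l$, use \eqref{eq:homotopic} and the homotopy extension property to deform $\Psi_{l+1}$ over $L_{l+1}^{(d+1)}$ until it agrees with $\sigma_l$ on $L_l^{(d)}$. Then redefine it to equal $\sigma_l$ on the $(d+1)$-simplices of $L_l$. This changes nothing on the $d$-skeleton, and it defines $\sigma_{l+1}$. The union of the $\sigma_l$ is an isometry over $X^{(d+1)}$ that agrees with $\Psi_j$ on $L_j^{(d+1)}$.

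\emph{Step 4: conclusion.} Let $Z$ be the full subcomplex of the barycentric subdivision of $X$ spanned by the barycentres of the simplices of dimension at least $d+2$. Its dimension is at most $n-d-2$. Thus $Z$ is empty if $r\leq2$ or $n\leq5$, and $\dim Z\leq n-6$ in general.

The complement $X\setminus Z$ deformation retracts onto $X^{(d+1)}$ by a deformation that preserves each simplex. So the inclusion of the closed subpolyhedron $Y_j=X^{(d+1)}\cup(L_j\setminus Z)$ into $X\setminus Z$ is a homotopy equivalence. Hence every isometry over $Y_j$ extends over $X\setminus Z$. Step 3 provides an isometry over $Y_j$ that equals $\Psi_j$ on $L_j\setminus Z$. We extend it, and then smooth it without changing it on $L_{j-1}\setminus Z$. The resulting isometries $\Phi_j$ are defined on all of $X\setminus Z$, and they agree with $\Psi_j$ on $L_{j-1}\setminus Z$. Therefore $\Phi_j^*A_j\to A_\infty$ in $C^\infty_{loc}(X\setminus Z)$.\qed

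\end{document}
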